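\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
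\newcommand{\fc}{\mathfrak c}
\newcommand{\fD}{\mathfrak D}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\one}{\mathbf 1}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Hirzebruch--Zagier cycles in finite slope families]{Hirzebruch--Zagier cycles in finite slope families and zeros of adjoint $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we interpolate the Hirzebruch--Zagier cycles of a totally real quadratic extension $E/F$, with no condition on the slope. This attaches a twisted adjoint $p$-adic $L$-function without poles to Hida families and finite slope families over $F$, whatever their residual representation. A canonical normalisation of it satisfies an exact interpolation formula. If $[F:\Q]$ is even, or if the family is Steinberg at some prime, we bound the divisor of the normalised function by congruence divisors. This is a finite slope form of one half of the conjecture of Doi, Hida and Ishii.
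\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hilbert eigenform over a totally real field $F$ has a base change to any totally real quadratic extension $E$. Its cohomology class can be integrated over the Hirzebruch--Zagier cycle, which is the image of the Hilbert modular variety of $F$ in that of $E$. The result is the value at $1$ of the adjoint $L$-function twisted by the character $\eta$ of $E/F$ \cite{Hi99}. Doi, Hida and Ishii \cite{DHI} predicted that this value detects the congruences between the base change and forms that do not come from $F$.

Cauchi, Nicole and Rosso \cite{CNR} placed these cycles in a $p$-adic family and derived from it a meromorphic $p$-adic $L$-function. They work in nearly ordinary cohomology, at an odd prime $p$ unramified in $E$. For the $L$-function they also assume that the residual Galois representation has non-solvable image. In this paper we remove these hypotheses and then study the zeros of the resulting function.

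\subsection{Main results}

Let $p$ be any prime and let $d=[F:\Q]$. Fix a Hecke character $\omega$ of $F$ of finite order, trivial at infinity and unramified at $p$, and put $\nu=\omega\eta$. Fix a proper non-zero ideal $\fn$ of $\cO_F$, prime to $p$ and divisible by the prime-to-$p$ conductors of $\omega$ and $\eta$. As in \cite{CNR}, our forms have even weights and central character $\omega$. For $\fp\mid p$, let $\varpi_\fp$ be a uniformiser and $q_\fp$ the order of the residue field.

We record the weight and the eigenvalues at $p$ in one continuous character $\delta:F_p^\times\to R^\times$, where $R$ is an affinoid algebra or is finite over an Iwasawa algebra. The character $\delta\circ\Nm_{E/F}$ defines a local system $A$ of functions, and a local system $D$ of distributions, on a Hilbert modular variety $Y_E$. If $\delta=z^m\vartheta$ with $m\ge0$ and $\vartheta$ smooth, a $D$-valued class $\Phi$ has a classical specialisation $\Phi[1]$ of weight $2m+2$. For a multi-index $r=(r_\fp)$, let $\sZ^m_r$ be the twisted Hirzebruch--Zagier cycle of this weight and of level $\varpi^r=\prod\varpi_\fp^{r_\fp}$ (see \S\ref{sec:cycles}).

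\begin{theorem}\label{thmA}
There is a big Hirzebruch--Zagier class $\sZ_\delta\in H^{2d}(Y_E,A)$, compatible with change of the ring $R$. Suppose that $R$ is a field and $\delta=z^m\vartheta$, and put $\theta=\vartheta^2\nu^{-1}$. Let $r_\fp$ be at least the conductor exponent of $\theta$ at $\fp$, and let $r'_\fp=\max(r_\fp,1)$. Then, for every $\Phi\in H^{2d}_c(Y_E,D)$,
\[
\langle U_{\varpi^{r'}}\Phi,\sZ_\delta\rangle=\vartheta(\varpi^r)^{-2}
\Big\langle\Big(\prod_{r_\fp=0}\big(U_{\varpi_\fp}-q_\fp\,\theta(\varpi_\fp)^{-1}\big)\Phi\Big)[1],\ \sZ^m_r\Big\rangle .
\]
\end{theorem}

The theorem also holds for the untwisted cycles, that is, with $\nu=1$. On the ordinary part one can invert the $U$-operators, and the formula becomes the dual form of the two formulas of \cite[Theorem 1.1]{CNR}.

The families we consider are those of Definition \ref{def:family}. They are either Hida families, over a normal domain $R$ finite over an Iwasawa algebra, or finite slope families over a normal rigid space $\cX$. In the second case $R$ denotes the ring of any member of a suitable affinoid covering. A classical point $x$ gives a cuspidal representation $\pi$ and a smooth character $\mu$ with $\delta_x=z^m\mu|\cdot|^{-1/2}$. For $\chi\in\{1,\eta\}$ put
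\[
\Lambda(x,\chi)=\gamma(0,\chi\omega\mu^{-2})\,L^{\fn p}(1,\Ad\pi\otimes\chi).
\]
Here $\gamma$ is the product of Tate's $\gamma$-factors at the primes above $p$, and $L^{\fn p}$ is the Euler product over the finite places not dividing $\fn p$.

\begin{theorem}\label{thmB}
Consider any Hida family or finite slope family over $F$.
\begin{enumerate}
\item The module of eigenclasses $\Phi\in H^{2d}_c(Y_E,D)$ for its base change, of either of the two signs fixed in \S\ref{sec:RS}, has generic rank one. If $\Phi$ is not torsion, then $L_p(\Phi)=\langle\Phi,\sZ_\delta\rangle$ is a non-zero element of $R$.
\item At every classical point $x$ we have
\[
L_p(\Phi)(x)=C\,c_x(\Phi)\,\Delta^{-m}\Lambda(x,\eta).
\]
Here $C\neq0$ is independent of $x$, $E=F(\sqrt\Delta)$, and $c_x(\Phi)$ is the ratio of $\Phi_x[1]$ to the Whittaker-normalised class. If $x$ is regular and non-critical, $\Phi$ can be chosen with $c_x(\Phi)\neq0$.
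\item There is a unique meromorphic function $\cL$ on the family that is defined at every regular non-critical classical point $x$ and satisfies there
\[
\cL(x)=\Lambda(x,\eta)/\Lambda(x,1).
\]
\end{enumerate}
Every classical point of a Hida family is regular and non-critical.
\end{theorem}

The number $c_x(\Phi)$ plays the role of the inverse period in \cite{CNR}. The function $\cL$ is a self-intersection of $\sZ_\delta$ along the family and involves no choice of period. Suppose that $\pi$, $\eta$ and the additive character are unramified at $\fp$, and let $\alpha=\mu(\varpi_\fp)$ and $\beta$ be the Satake parameters. Restoring the Euler factor at $\fp$ in $\Lambda(x,\eta)$ then leaves the multiplier
\[
\big(1-\eta(\fp)\beta/\alpha\big)\big(1-\eta(\fp)q_\fp^{-1}\big)\big(1-\eta(\fp)q_\fp^{-1}\beta/\alpha\big),
\]
which is the one found in \cite[\S7]{CNR}.

The interpolated values of $\cL$ are non-zero, so the formula does not locate its zeros. To study them we make the following assumption on a finite slope family $\cX$, which may be the generic fibre of a Hida family.

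\smallskip
\noindent\textbf{(Def)} \emph{Either $d$ is even, or there are a prime $v_0\mid\fn$ and a character $\xi$ of $F_{v_0}^\times$ such that $\pi_{v_0}\simeq\mathrm{St}\otimes\xi$ at all classical points.}
\smallskip

The family then transfers to a totally definite quaternion algebra $B$ over $F$, and its base change transfers to $B_E=B\otimes_FE$. The self-pairings of primitive overconvergent eigenforms on these two algebras define effective divisors $\fc_F$ and $\fc_E$ on $\cX$, the congruence divisors. Let $(m_\sigma)$ be the derivative of $\delta_x$ at $1$, for an arbitrary point $x$. We say that $x$ has \emph{small slope} if $2v_p(\delta_x(p))<1+2m_\sigma$ for every $\sigma$ with $2m_\sigma\in\Z_{\ge0}$. This holds at all ordinary points, and it is no condition if no $2m_\sigma$ lies in $\Z_{\geq 0}$.

\begin{theorem}\label{thmC}
Assume \textup{(Def)}. On the whole of $\cX$,
\[
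\operatorname{div}\cL\ \le\ \fc_E-2\fc_F .
\]
If a point $x$ of small slope lies on the divisor of zeros of $\cL$, then its base change has a generalised eigenspace of dimension at least two in the space of overconvergent forms on $B_E^\times$.
\end{theorem}

The difference $\fc_E-\fc_F$ measures the congruences over $E$ that do not come from $F$. The second copy of $\fc_F$ corresponds to the denominator $\Lambda(x,1)$. So Theorem \ref{thmC} is the half of the Doi--Hida--Ishii prediction which says that zeros produce congruences. It assumes neither multiplicity one nor smoothness of an eigenvariety.

One would like an equality of divisors, without (Def). We do not prove this. Remark \ref{rem:converse} gives a lower bound for $\operatorname{div}\cL$ under further hypotheses. For Hida families we say nothing about the height one primes containing $p$.

\subsection{Relation to previous literature}

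The classes of \cite{CNR} come from Loeffler's open orbit method \cite{Loe}. We use instead an invariant function on the open orbit. This device is due to Greenberg and Seveso \cite{GS}, and Lee \cite{Lee} used a similar one for Bianchi Hida families. Rockwood \cite{Roc} developed it for non-ordinary families on spherical pairs that are reductive over $\Z_p$. For unramified $p$, Theorem \ref{thmA} is close to what his method gives, as anticipated in \cite{CNR}. At ramified primes the invariant function has to be twisted by $\eta$.

The Rankin--Selberg method gives $p$-adic symmetric square $L$-functions for nearly ordinary Hilbert families and for Coleman families over $\Q$ \cite{Ro1,Ro2}. The pairing that defines $\fc_F$ and $\fc_E$ is that of Kim and Bella\"iche \cite{Bel}, studied for Hilbert modular forms in \cite{BBL}. Our computation of its factor at $p$ follows Hsieh \cite[\S2]{Hs}. The recent papers of Krekov \cite{Kr}, on pairings with the class of \cite{CNR}, and of Wang \cite{Wa}, on twisted adjoint values for unitary groups, concern ordinary families.

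The closest precedent for Theorem \ref{thmC} is the work of Tilouine and Urban \cite{TU}. They prove Hida's conjecture for a single elliptic newform, when $p$ is large compared with the weight and under hypotheses on the residual representation. We take from them the idea of comparing $F$ and $E$ through anticyclotomic central values. Here the comparison is needed at non-classical points, so we prove a non-vanishing theorem for toric periods of arbitrary finite slope eigenforms (Proposition \ref{prop:NV}). Its proof adapts Vatsal's trace argument \cite{Va,CH} and rests on the theorem of Cornut and Vatsal \cite{CV}. Characters of very negative infinity type are what remove all conditions on the slope.

\subsection{Structure of the manuscript}

Section 2 introduces the coefficient modules, the specialisation map and the pairing. Section 3 contains the global and local integrals. Theorem \ref{thmA} is proved in Section 4. Section 5 constructs eigenclasses along a family, and Section 6 proves Theorem \ref{thmB}. Section 7 treats toric periods and proves Theorem \ref{thmC}.

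\section{Preliminaries on distributions and their local systems}

\subsection{Notation}

Fix an isomorphism $\C\simeq\overline\Q_p$ and a finite extension $L$ of $\Q_p$, which we enlarge freely. Let $M$ be $F$ or $E$. Put $M_p=M\otimes\Q_p$ and $\cO=\cO_{M,p}=\cO_M\otimes\Z_p$. For a tuple $m$ of integers indexed by the embeddings $\sigma:M\to L$, put $z^m=\prod_\sigma\sigma(z)^{m_\sigma}$. If $\chi$ is a character over $F$, then $\chi_E=\chi\circ\Nm_{E/F}$. In statements about a general $M$ we write $\omega$ for $\omega$ or $\omega_E$. We set
\[
n(b)=\mat1b01,\qquad a(t)=\mat t001,\qquad w_0=\mat0{-1}10,\qquad w=w_0a(p).
\]

Put $\im z=(z-\bar z)/\sqrt\Delta$ for $z\in E$. We scale $\sqrt\Delta$ by an element of $F^\times$ so that $\im\cO_{E,p}=\cO_{F,p}$, and we fix $z_0\in\cO_{E,p}$ with $\im z_0=1$. Fix a non-trivial character $\psi_F$ of $\A_F/F$, and let $\psi_E=\psi_F\circ\im$. Kirillov models and $\gamma$-factors are taken with respect to $\psi=\psi_M$, and $\cO^\perp$ is the lattice dual to $\cO$.

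We write $X\doteq Y$ if $X=CY$ for a non-zero constant $C$ that does not depend on the automorphic representation, its weight or its refinement. Inductivity of $\gamma$-factors and the formula $\psi_E=\psi_F\circ\operatorname{Tr}(\,\cdot\,/\sqrt\Delta)$ give, for fixed $s$ and a variable smooth character $\chi$ of $F_p^\times$,
\begin{equation}\label{eq:ind}
\gamma(s,\chi_E)\doteq\chi(-\Delta)^{-1}\gamma(s,\chi)\,\gamma(s,\chi\eta).
\end{equation}

\subsection{Functions and distributions}

Let $\delta:M_p^\times\to R^\times$ be a continuous character. There are two cases.
\begin{itemize}
\item In the \emph{analytic case}, $R$ is an affinoid $L$-algebra. We fix a large integer $s$. Then $A$ is the module of functions $\cO\to R$ that are analytic on each coset of $p^s\cO$, and $D$ is the completed tensor product of $R$ with the Banach dual of the space of such $L$-valued functions.
\item In the \emph{ordinary case}, $R$ is a finite local algebra over $\cO_L[[X_1,\dots,X_d]]$. Then $A$ and $D$ are the modules of continuous functions and of measures on $\cO$. We keep this choice at the $L$-points of $R$.
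\end{itemize}
A matrix $g=\mat abcd\in M_2(\cO)\cap\GL_2(M_p)$ with $c\in p\cO$ and $d\in\cO^\times$ acts on $f\in A$ and $\rho\in D$ by
\begin{equation}\label{eq:action}
(f|g)(z)=\delta\Big(\frac{(cz+d)^2}{\det g}\Big)f\Big(\frac{az+b}{cz+d}\Big),\qquad (g\rho)(f)=\rho(f|g).
\end{equation}
Let $I$ be the group of such matrices with unit determinant. Its centre acts trivially.

\begin{lemma}\label{lem:contr}
Suppose that $R=L$, in the analytic case. If $\rho\in D$ kills the polynomials of total degree less than $N$, then for $k\geq s$ and $b\in\cO$,
\[
\|n(b)a(p^k)\rho\|\le|\delta(p)|_p^{-k}\,p^{-(k-s)N}\|\rho\|.
\]
\end{lemma}

\begin{proof}
We have $(n(b)a(p^k)\rho)(f)=\delta(p)^{-k}\rho(f(b+p^kz))$. The terms of degree at least $N$ in the expansion of $f(b+p^kz)$ have norm at most $p^{-(k-s)N}\|f\|$.
\end{proof}

\subsection{Cohomology}\label{sec:coh}

Let $\bG$ be $\GL_2$ over $M$, or the unit group of a totally definite quaternion algebra over $M$. In the second case $\det$ means the reduced norm, and finite ramification occurs only above the prime $v_0$ of (Def).

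For each place $v\mid\fn$ of $M$ we fix a \emph{tame type}, that is, a subgroup of $\bG(M_v)$ with a character. If $\bG$ is split at $v$, it is the group of matrices $\mat ub01$ with $u\in1+\fn\cO_v$ and $b\in\fn^{-1}\cO_v^\perp$, with the character $\psi(b)$. Otherwise it is $\bG(M_v)$ with the character $\xi\circ\det$.

Take a level $\cK=\cK^pI$ that is maximal outside $\fn p$. At $v\mid\fn$ we take it normalised by the tame type, and also by $a(-1)$ if $\bG$ is split there. We take it so small that $\omega\circ\det$ is trivial on it, that the stabilisers in $\bG(M)$ are central, and that it fixes the vectors of \S\ref{sec:vectors}.

The locally symmetric space $Y$ of level $\cK$ is a complex manifold of dimension $e=[M:\Q]$ in the first case and $e=0$ in the second. For $\bG=\GL_2$ we also call it $Y_M$. Sections of the local system $D$ satisfy $\Phi(gk)=k_p^{-1}\Phi(g)$ for $k\in\cK$, and adelic elements act by $(\gamma\Phi)(g)=\gamma_p\Phi(g\gamma)$. We have the usual operators $T_v$ for $v\nmid\fn p$, and
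\[
U_t=\sum_{b\in\cO/t}n(b)a(t)\qquad(t\in\cO\cap M_p^\times).
\]

\begin{definition}
An \emph{eigenclass} with eigenvalues $(\lambda_v)$ is a class $\Phi\in H_c^e(Y,D)$ with $T_v\Phi=\lambda_v\Phi$ for $v\nmid\fn p$ and $U_t\Phi=\Phi$ for all $t$, on which the centre acts by $\omega$ and the tame types act by their characters. For $\GL_2$ we also prescribe the sign by which $a(-1)$ acts at each real place. In a \emph{generalised eigenspace}, the operators $T_v-\lambda_v$ and $U_t-1$ are only required to be nilpotent.
\end{definition}

The eigenvalues at $p$ equal $1$ because the usual ones are contained in $\delta$. We use the standard finiteness theorem in the following form. The complex computing $H_c^\bullet(Y,D)$ has a direct summand that is a perfect complex of $R$-modules and commutes with base change. The Hecke operators act on it up to homotopy, and $U_p-1$ is invertible on the cohomology of its complement. In the ordinary case it is the ordinary part (\cite{Hi93}, \cite[\S6]{KT}). In the analytic case it is a part of bounded slope, which exists on the members of an admissible affinoid covering and does not depend on $s$ (\cite[\S\S2--4]{Ha}, \cite{Ur,BH}). We call such affinoids \emph{adapted}.

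\subsection{Specialisation and control}

Suppose that $R=L$ and $\delta=z^m\vartheta$, with $m\ge0$ and $\vartheta$ smooth. Let $V_m$ be the space of polynomials of degree at most $2m_\sigma$ in each $\sigma(z)$. The group $\GL_2(M_p)$ acts on it by \eqref{eq:action} with $z^m$ in place of $\delta$.

For a locally constant function $h$ on $\cO$, the map $P\mapsto hP$ from $V_m$ to $A$ is equivariant for an open subgroup of $I$. Its transpose sends $\Phi$ to a class $\Phi[h]$ in the direct limit, over all levels, of $H_c^\bullet(\,\cdot\,,V_m^\vee)$. The class $\Phi[1]$ is fixed by $n(\cO)$. For $u\in\cO^\times$ and $b\in\cO$, formula \eqref{eq:action} gives
\begin{equation}\label{eq:disc}
a(u)\Phi[1]=\vartheta(u)\Phi[1],\qquad (U_t\Phi)[\one_{b+t\cO}]=\vartheta(t)^{-1}n(b)a(t)\Phi[1].
\end{equation}
The following is the usual control theorem, with a crude bound; compare \cite[Theorem 3.2.5]{Ha}.

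\begin{proposition}\label{prop:control}
Suppose that $v_p(\delta(p))<1+2\min m_\sigma$. Then $\Phi\mapsto\Phi[1]$ is injective on the generalised $1$-eigenspace of $U_p$ in $H^\bullet_c(Y,D)$. If $\vartheta$ is unramified, the image is the generalised $\vartheta(p)$-eigenspace of $U_p$ in $H_c^\bullet(Y,V_m^\vee)$.
\end{proposition}

\begin{proof}
Let $A'\subset A$ consist of the functions given by an element of $V_m$ on each coset of $p^s\cO$, for $s$ large. The operator $U_p$ is topologically nilpotent on cochains with values in the kernel of $D\to A'^\vee$. In the analytic case this is Lemma \ref{lem:contr}. For measures it holds because $n(b)a(p^k)$ sends a measure of mass zero to one that kills all functions on $\cO/p^k$. So we may replace $D$ by $A'^\vee$.

A class with values in $A'^\vee$ is determined by the classes $\Phi[\one_{b+p^s\cO}]$. By \eqref{eq:disc}, $\Phi[1]=0$ therefore implies $U_p^s\Phi=0$. If $\vartheta$ is unramified, then $V_m^\vee$ is an equivariant quotient of $A'^\vee$, and the matrices $n(b)a(p^s)$ kill the kernel. This gives the second claim.
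\end{proof}

\subsection{A Hecke-equivariant pairing}\label{sec:pairing}

Put $\kappa(z,z')=\delta(1+pzz')^2$. For $g$ as in \eqref{eq:action}, put $g^*=\det(g)\,w^{-1}g^{-1}w=\mat a{c/p}{pb}d$. Direct substitution gives $\kappa|(g,1)=\kappa|(1,g^*)$. In particular $\kappa$ is fixed by $(g,w^{-1}gw)$ for $g\in I$.

Let $J\in\bG(\A_{M,f})$ be $w$ at $p$, be $a(-1)$ at the places dividing $\fn$ where $\bG$ is split, and be $1$ elsewhere. Cup product defines an $R$-bilinear pairing on $H^e_c(Y,D)$:
\[
[\Phi,\Phi']=\int_Y\omega^{-1}(\det g)\,\big(\Phi(g)\cup\Phi'(gJ)\big)(\kappa).
\]
Since $a(t)^*=a(t)$, the usual change of variables shows that the $U_t$ are self-adjoint. So are the $T_v$ and, after inverting $p$, the projectors onto the central character and the tame types. For the tame types this is the purpose of the factor $a(-1)$.

Similarly, the invariant tensor $(z-z')^{2m}\in V_m\otimes V_m$ and the weight $\omega^{-1}\circ\det$ define a pairing $(\ ,\ )$ on classical cohomology. We divide it by the degree of the level over $Y$, so that it is defined on the direct limit.

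\section{Preliminaries on Hilbert modular forms and their $L$-functions}

\subsection{Test vectors}\label{sec:vectors}

Let $\Pi$ be a cuspidal representation of $\GL_2(\A_M)$ of weight $2m+2$ and central character $\omega$, or its transfer to $\bG$. On the local Kirillov models we use the pairing
\[
\langle W,W'\rangle=\int W(y)W'(-y)\,\omega^{-1}(y)\,d^\times y,
\]
which satisfies $\langle gW,gW'\rangle=\omega(\det g)\langle W,W'\rangle$. We choose local vectors as follows.

At $v\nmid\fn p$, take the spherical vector with value $1$ at a fixed generator of $\cO_v^\perp$, this generator being $1$ for almost all $v$.

At a place $v\mid\fn$ where $\bG$ is split, the vectors of the prescribed tame type form the line spanned by $\one_{1+\fn\cO_v}$, and we take this vector. It is the projection of a fixed translate of the new vector. Hence a single level fixes it for all $\Pi_v$ of bounded conductor. At a place where $\bG$ ramifies, $\Pi_v$ is the character $\xi\circ\det$.

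At $p$, a \emph{refinement} is a smooth character $\mu$ of $M_p^\times$ such that the Kirillov model contains
\[
W_\mu=\mu|\cdot|^{1/2}\one_{\cO^\perp}.
\]
Put $\vartheta=\mu|\cdot|^{-1/2}$. Up to scalars, $W_\mu$ is the only vector fixed by $n(\cO)$ on which each $U_t$ acts by $\vartheta(t)$. The representation $\Pi_p$ is the generic constituent of the principal series of $(\mu,\omega\mu^{-1})$. By unitarity, $|\mu|=|\cdot|^c$ at each prime, with $-1/2<c\le1/2$. Thus $\gamma(0,\omega\mu^{-2})$ is finite, and the local integrals below converge.

We call $\mu$ \emph{regular} if $\mu^2\ne\omega$ at each prime above $p$. This is equivalent to $\gamma(0,\omega\mu^{-2})\ne0$. The finite slope part of $\Pi_p^{n(\cO)}$ is the Jacquet module, so for regular $\mu$ the generalised eigenspace of $W_\mu$ is a line.

The Hecke eigenvalues of $\Pi$ occur in $H^\bullet_c(\,\cdot\,,V_m^\vee)$ only in the cuspidal part, which lies in degree $e$ and contains $\Pi_f$ once for each sign \cite{Har}. Let $\Psi$ be the class given by the vectors above and a fixed archimedean cocycle. If $\Phi$ is an eigenclass for $\delta=z^m\vartheta$ with the eigenvalues of $\Pi$, then $\Phi[1]=c(\Phi)\Psi$ for a scalar $c(\Phi)$. Moreover, $\Phi[h]$ is obtained from $c(\Phi)\Psi$ by replacing $W_\mu$ with
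\begin{equation}\label{eq:Wh}
W_h=\widehat h\,\mu|\cdot|^{1/2},\qquad \widehat h(y)=\int_\cO h(z)\psi(zy)\,dz,\quad \operatorname{vol}(\cO)=1.
\end{equation}
Indeed, for $h=\one_{b+t\cO}$ we have $W_h=\vartheta(t)^{-1}n(b)a(t)W_\mu$, and \eqref{eq:disc} applies.

\subsection{Rankin--Selberg integrals}\label{sec:RS}

Let $\pi$ be as above over $F$, and let $\Pi$ be its base change to $E$. It is cuspidal, because a representation induced from the totally real field $E$ has no archimedean discrete series component. If $\mu$ refines $\pi$, then $\mu_E$ refines $\Pi$.

For each real place of $F$, let $\sigma,\sigma'$ be the two places of $E$ above it. Fix a sign $\varepsilon$ with $\varepsilon_\sigma\varepsilon_{\sigma'}=-1$ for all these pairs. We use only the signs $\pm\varepsilon$, and we indicate them by a superscript $\pm$.

The polynomial $(\im z)^{2m}=\Delta^{-m}\prod(\sigma(z)-\sigma'(z))^{2m_\sigma}$ is fixed by $\GL_2(F_p)$. Let $\iota:Y_F\to Y_E$ be the natural finite map, where the tame level of $Y_F$ lies in that of $Y_E$ and in the kernel of $\nu\circ\det$. For a classical class $\Psi$ of any level, put
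\[
\cP(\Psi)=\int\nu^{-1}(\det g)\,(\iota^*\Psi)(g)\big((\im z)^{2m}\big).
\]
The integral is taken over a sufficiently deep cover of $Y_F$ and divided by the degree of the cover. Then
\begin{equation}\label{eq:Pequiv}
\cP(g\Psi)=\nu(\det g)\,\cP(\Psi)\qquad\text{for }g\in\GL_2(\A_{F,f}).
\end{equation}

\begin{proposition}\label{prop:RS}
The archimedean cocycles can be normalised so that the following holds. Let $\Psi^\pm$ correspond to pure tensors $\otimes W_v^\pm$ whose components outside $\fn p$ are those of \S\ref{sec:vectors}. Then
\begin{align*}
\cP(\Psi^\pm)&\doteq\Delta^{-m}L^{\fn p}(1,\Ad\pi\otimes\eta)\prod_{v\mid\fn p}\int_{F_v^\times}W_v^\pm(y)\nu^{-1}(y)\,d^\times y,\\
(\Psi^+,\Psi^-)&\doteq L^{\fn p}(1,\Ad\pi)\,L^{\fn p}(1,\Ad\pi\otimes\eta)\prod_{v\mid\fn p}\langle W_v^+,W_v^-\rangle .
\end{align*}
\end{proposition}

\begin{proof}
Both integrals may be computed on rapidly decreasing representatives \cite[\S5]{Bo}. They become the period over $\GL_2(\A_F)$ against $\nu^{-1}\circ\det$, and the Petersson product. By \cite{Fl} and \cite[Propositions 3.1 and 3.2]{Zh}, these are constant multiples of
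\[
\operatorname*{Res}_{s=1}L^{\fn p}(s,\operatorname{As}\Pi\otimes\nu^{-1})\qquad\text{and}\qquad\operatorname*{Res}_{s=1}L^{\fn p}(s,\Pi\times\Pi^\vee),
\]
times the displayed local integrals at all places dividing $\fn p\infty$. To apply the first result, one twists $\Pi$ by an extension of $\nu^{-1}$ to $\A_E^\times$. Outside $\fn p$, the two $L$-functions are $\zeta_F(s)L(s,\Ad\pi\otimes\eta)$ and $\zeta_E(s)L(s,\Ad\pi)L(s,\Ad\pi\otimes\eta)$.

It remains to treat a real place of $F$. The additive characters at $\sigma$ and $\sigma'$ are inverse to each other, and we identify the two Kirillov models by $W(y)\mapsto W(-y)$. The local period on $\Pi_\sigma\otimes\Pi_{\sigma'}$ is then the pairing $\langle\ ,\ \rangle$ of $\Pi_\sigma$. Together with $(z-z')^{2m_\sigma}$ and cup product, this pairing gives a non-degenerate alternating form $b$ on the plane $H^1(\mathfrak{sl}_2,\mathrm{SO}_2;\Pi_\sigma\otimes V_{m_\sigma}^\vee)$.

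Choose sign eigenvectors $e^\pm$ in this plane with $b(e^+,e^-)=1$. We use the cocycles $e^+\otimes e^-$ and $e^-\otimes e^+$, which do not depend on this choice. Their local period is $\pm\sigma(\Delta)^{-m_\sigma}$ and their local pairing is $\pm1$, with signs independent of $\pi$.
\end{proof}

The classes defined by these cocycles and the vectors of \S\ref{sec:vectors} are the Whittaker-normalised classes of Theorem \ref{thmB}. The usual $\Gamma$-factor is absorbed in the condition $b(e^+,e^-)=1$. For these classes the local integrals at $v\mid\fn$ are non-zero constants.

\subsection{Local integrals at $p$}

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item Let $\chi$ be a unitary smooth character of $M_p^\times$, and let $h=\mu\chi\one_{\cO^\times}$. Then
\[
\int_{M_p^\times}W_h(y)\chi(y)\,d^\times y\doteq\gamma(\tfrac12,\mu^{-1}\chi^{-1}).
\]
\item Let $M=E$, with the refinement $\mu_E$, and let $h(z)=(\mu^2\nu^{-1}\one_{\cO_{F,p}^\times})(\im z)$. Then
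\[
\int_{F_p^\times}W_h(y)\nu^{-1}(y)\,d^\times y\doteq\gamma(0,\nu\mu^{-2}).
\]
\item Let $\Phi,\Phi'$ be eigenclasses attached to $(\Pi,\mu)$. Factor $(\Phi[1],J\Phi'[1])$ into local pairings, using $\langle\ ,\ \rangle$ at $p$. Then $[\Phi,\Phi']$ is obtained by replacing the factor $\langle W_\mu,wW_\mu\rangle$ with a constant multiple of
\[
\delta(p)\,\mu(-1)\,\gamma(0,\omega\mu^{-2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Tate's functional equation reads $\int\widehat f\chi^{-1}|\cdot|^{1-s}d^\times y=\gamma(s,\chi)\int f\chi|\cdot|^sd^\times y$. With \eqref{eq:Wh}, it gives (1). In (2), the restriction of $W_h$ to $F_p^\times$ is $\widehat f\mu^2|\cdot|$ with $f=\mu^2\nu^{-1}\one_{\cO_{F,p}^\times}$. We apply the functional equation at $s=0$.

For (3), cut $\kappa$ into pieces according to the class of $z'$ modulo $p^k$. The pairs $(wn(b)w^{-1},n(b))$ permute the pieces transitively, so all of them contribute equally. For large $k$, the piece at $0$ is $(1+pzz')^{2m}\one_{p^k\cO}(z')$. We also have $(1+pzz')^{2m}=p^m\,(z-z')^{2m}|(1,w)$. By \eqref{eq:disc}, the factor at $p$ is therefore
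\[
p^m|p|^{-k}\vartheta(p)^{-k}\langle W_\mu,w_0a(t)W_\mu\rangle,\qquad t=p^{k+1}.
\]
Since $w_0W_\mu$ has bounded support, for large $k$ we have
\[
\langle W_\mu,w_0a(t)W_\mu\rangle=\langle a(t)W_\mu,w_0W_\mu\rangle=\mu(-1)\vartheta(t)|t|\int(w_0W_\mu)\,\mu\omega^{-1}|\cdot|^{1/2}\,d^\times y .
\]
By the local functional equation for $\GL_2$ \cite[Theorem 2.18]{JL}, the last integral is the value at $s=0$ of
\[
\gamma(s,1)\,\gamma(s,\omega\mu^{-2})\int_{\cO^\perp}|y|^s\,d^\times y .
\]
The product of the first and third factors is a non-zero constant at $s=0$. As $p^m\vartheta(p)=\delta(p)$, the claim follows.
\end{proof}

\section{$p$-adic families of twisted Hirzebruch--Zagier cycles}\label{sec:cycles}

In this section $\nu$ may be any Hecke character of $F$ of finite order that is trivial at infinity and on $\Nm_{E/F}\cO_{E,p}^\times$. Both $1$ and $\omega\eta$ qualify. We start from a character $\delta$ of $F_p^\times$ and use the modules $A$ and $D$ of $\delta_E$.

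\subsection{Cycles at finite level}

The cycle $\sZ^m_r$ is the translate of the Hirzebruch--Zagier cycle by $n(z_0)a(\varpi^r)$. We define it as a functional on compactly supported cohomology:
\[
\langle\Psi,\sZ^m_r\rangle=\#(\cO_{F,p}/\varpi^r)\cdot\#(\cO_{F,p}/\varpi^r)^\times\cdot\cP\big(n(z_0)a(\varpi^r)\Psi\big).
\]
The matrix $n(z_0)$ represents the open orbit. The integer factor is the degree over $Y_F$ of the cover used in \cite{CNR}.

\subsection{The big class}

Define $f_\delta\in A$ by
\[
f_\delta(z)=(\delta^2\nu^{-1}\one_{\cO_{F,p}^\times})(\im z).
\]
For $g\in I\cap\GL_2(F_p)$ we have $\im(gz)=\det(g)\im(z)/\Nm_{E/F}(cz+d)$. Hence the support of $f_\delta$ is stable under $g$, and $f_\delta|g=\nu^{-1}(\det g)f_\delta$. It follows that $g\mapsto\nu^{-1}(\det g)f_\delta$ is a global section of $\iota^*A$ on $Y_F$.

\begin{definition}
The class $\sZ_\delta\in H^{2d}(Y_E,A)$ is the Gysin image of this section. Thus
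\[
\langle\Phi,\sZ_\delta\rangle=\int_{Y_F}\nu^{-1}(\det g)\,(\iota^*\Phi)(g)(f_\delta)\ \in R .
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{thmA}]
The construction commutes with change of $R$. For $\delta=z^m\vartheta$ we have $f_\delta=h_0\cdot(\im z)^{2m}$, where $h_0(z)=(\theta\one_{\cO_{F,p}^\times})(\im z)$. So
\begin{equation}\label{eq:ZP}
\langle\Phi,\sZ_\delta\rangle=\cP(\Phi[h_0]).
\end{equation}
We apply this to $U_{\varpi^{r'}}\Phi$. The function $h_0$ is a product over the primes $\fp\mid p$, and operators at different primes commute. We may therefore treat one prime at a time.

Suppose that $r_\fp\ge1$, and put $t=\varpi_\fp^{r_\fp}$. The factor of $h_0$ at $\fp$ is $\sum_{b,u}\theta(u)\one_{b+uz_0+t\cO}$, where $b$ runs over $\cO_{F,\fp}/t$ and $u$ over its units. We have $n(b+uz_0)a(t)=n(b)a(u)n(z_0)a(t)a(u)^{-1}$, and $\vartheta_E=\vartheta^2$ on $F_p^\times$. So \eqref{eq:disc} and \eqref{eq:Pequiv} give
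\[
\theta(u)\,\cP\big((U_t\Phi)[\one_{b+uz_0+t\cO}]\big)=\vartheta(t)^{-2}\,\cP\big(n(z_0)a(t)\Phi[1]\big).
\]
Summing over $b$ and $u$ produces the integer factor in $\sZ^m_r$.

Suppose that $r_\fp=0$. Then $\theta$ is unramified at $\fp$, and the factor of $h_0$ is $1-\sum_b\one_{b+\varpi_\fp\cO}$, with $b\in\cO_{F,\fp}/\varpi_\fp$. The constant term leaves $U_{\varpi_\fp}$ in place. By the same two formulas, each of the other $q_\fp$ terms replaces $U_{\varpi_\fp}$ with the scalar $\vartheta(\varpi_\fp)^{-2}\nu(\varpi_\fp)=\theta(\varpi_\fp)^{-1}$. Finally, the component of $n(z_0)$ at $\fp$ fixes $\Phi[1]$.
\end{proof}

\section{Finite slope families and base change}

Consider a continuous character $\delta$ of $F_p^\times$ and elements $\lambda_v$, for $v\nmid\fn p$, with values in a ring of functions. A point $x$ is \emph{classical} if $\delta_x=z^m\mu|\cdot|^{-1/2}$ and the $\lambda_v(x)$ are the eigenvalues of a refined representation $(\pi,\mu)$ as in \S\ref{sec:vectors}, whose prime-to-$p$ conductor divides $\fn$. It is \emph{algebraic} if moreover $\mu$ is unramified.

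\begin{definition}\label{def:family}
A \emph{Hida family} is such a system over a normal domain $R$, finite and torsion-free over $\cO_L[[X_1,\dots,X_d]]$. We require that, for every $N$, the algebraic points with $\min m_\sigma>N$ be Zariski dense.

A \emph{finite slope family} is such a system over a geometrically connected normal rigid space $\cX$. We require that there be a point $x_0$ such that the same density holds in each member of a basis of connected affinoid neighbourhoods of $x_0$. In this case $\Sp R$ denotes a connected adapted affinoid open of $\cX$.
\end{definition}

The normalisations of the families of \cite{CNR} are of the first kind. Their generic fibres are of the second kind. So are the normalised components of the Hilbert eigenvariety of central character $\omega$ on which such classical cusp forms accumulate.

The base change of a family has character $\delta_E$. Its eigenvalue at a place above $v$ is $\lambda_v$ if $v$ splits, and $\lambda_v^2-2q_v\omega(\varpi_v)$ if $v$ is inert. A classical point is \emph{regular} if $\mu_E$ is regular, which implies that $\mu$ is regular. It is \emph{non-critical} if $\Phi\mapsto\Phi[1]$ is injective on the generalised eigenspaces of its base change in $H^\bullet_c(Y_E,D)$.

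At a point that is not regular, $\mu$ has finite order at some $\fp$. The value of $\delta_x$ at $p\in F_\fp^\times$ then has valuation $\sum_{\sigma\mid\fp}(m_\sigma+\frac12)$. With Proposition \ref{prop:control}, this shows that all classical points of a Hida family are regular and non-critical. On an affinoid the valuations of $\delta$ are bounded, so the same holds there when $\min m_\sigma$ is large.

The next proposition applies to the base change on $\GL_2$ over $E$, with the signs $\pm\varepsilon$. Under (Def) it also applies to the family on $B^\times$ and to its base change on $B_E^\times$, where there are no signs.

\begin{proposition}\label{prop:rank}\leavevmode
\begin{enumerate}
\item The module of eigenclasses over $R$ is finitely generated of generic rank one. If $\Phi^\pm$ are not torsion, then $[\Phi^+,\Phi^-]\neq0$.
\item Let $x$ be an $L$-point at which the generalised eigenspace in $H_c^\bullet$ has dimension at most one. Then it has dimension one and is spanned by the specialisation of an eigenclass over $R$.
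\end{enumerate}
\end{proposition}

\begin{proof}
(1) The eigenclasses form the kernel of finitely many endomorphisms of the cohomology of the perfect complex of \S\ref{sec:coh}. This kernel commutes with flat base change. Outside a proper closed subset, it is locally free and commutes with specialisation.

First let $R$ be a Hida family or a small neighbourhood of $x_0$. Choose an algebraic point of large weight outside that subset. By Proposition \ref{prop:control} and \S\ref{sec:vectors}, the eigenspace at this point is a line on which $c(\Phi)$ is not identically zero. The point is regular, so the pairing there is non-zero by Lemma \ref{lem:local}(3).

For a general $\Sp R\subset\cX$, use a chain of overlapping connected adapted affinoids. Restriction maps between connected affinoids of a normal space are flat and injective, so both assertions propagate along the chain.

(2) Base change the perfect complex to the completed local ring $\widehat R_x$. Idempotents of the Hecke algebra, and of the finite groups acting, cut out a summand whose fibre is the generalised eigenspace. This summand contains the image of a non-torsion eigenclass of degree $e$. Its minimal model is therefore $\widehat R_x$, placed in degree $e$.

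The non-torsion eigenclass is the product of a generator and a non-zero-divisor. Hence the generator is itself an eigenclass. By flatness it is an $\widehat R_x$-linear combination of eigenclasses over $R$, and one of these has non-zero specialisation.
\end{proof}

\section{Adjoint $p$-adic $L$-functions}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Phi^\pm$ be eigenclasses over $R$, and let $x$ be any classical point. Their specialisations are eigenclasses, possibly zero, so \S\ref{sec:vectors} applies to them. Formula \eqref{eq:ZP}, Proposition \ref{prop:RS} and Lemma \ref{lem:local}(2) give
\begin{equation}\label{eq:int1}
L_p(\Phi^\pm)(x)\doteq c_x(\Phi^\pm)\,\Delta^{-m}\Lambda(x,\eta).
\end{equation}
Suppose that $x$ is regular and non-critical. For each sign, the generalised eigenspace at $x$ injects into the classical one, which is a line. Proposition \ref{prop:rank}(2) provides $\Phi^\pm$ with $c_x(\Phi^\pm)\neq0$. This proves (2).

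At such a point $\Lambda(x,\eta)$ and $\Lambda(x,1)$ are non-zero. Indeed, the $\gamma$-factors are non-zero by regularity, and the product of the two finite $L$-values is non-zero by the second formula of Proposition \ref{prop:RS}. So $L_p(\Phi)\neq0$ for non-torsion $\Phi$, on a Hida family or near $x_0$. This propagates to all of $\cX$ as in Proposition \ref{prop:rank}, and (1) follows.

For (3), we apply Lemma \ref{lem:local}(3) over $E$. We have $\delta_E(p)=\delta(p)^2$ and $\mu_E(-1)=1$. Proposition \ref{prop:RS} and \eqref{eq:ind} then give
\begin{equation}\label{eq:int2}
[\Phi^+,\Phi^-](x)\doteq c_x(\Phi^+)c_x(\Phi^-)\,\delta_x(p)^2\mu(\Delta)^2\Lambda(x,1)\Lambda(x,\eta).
\end{equation}
For non-torsion $\Phi^\pm$ and a constant $C_0\in L^\times$, put
\begin{equation}\label{eq:defL}
\cL=C_0\,\delta(p\Delta)^2\,\frac{L_p(\Phi^+)\,L_p(\Phi^-)}{[\Phi^+,\Phi^-]}\ \in\operatorname{Frac}(R).
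\end{equation}
The eigenclasses have generic rank one, so $\cL$ does not depend on $\Phi^\pm$. In the finite slope case these elements therefore glue to a meromorphic function on $\cX$.

At a regular non-critical point, choose $\Phi^\pm$ with $c_x(\Phi^\pm)\neq0$. By \eqref{eq:int2}, the denominator does not vanish at $x$. Since $\delta_x(\Delta)^2\doteq\Delta^{2m}\mu(\Delta)^2$, formulas \eqref{eq:int1} and \eqref{eq:int2} give $\cL(x)\doteq\Lambda(x,\eta)/\Lambda(x,1)$. We choose $C_0$ so that this is an equality. Uniqueness follows from the density of these points and the identity theorem.
\end{proof}

\begin{remark}
The function $L_p(\Phi)$ vanishes at every classical point where $\mu^2=\omega\eta$ at some $\fp$. An example is an inert prime at which $\pi$ is unramified with Hecke eigenvalue $0$. Such exceptional zeros do not occur in Hida families.
\end{remark}

\section{Toric periods and the zeros of $\cL$}

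\subsection{Congruence divisors}

Let $\cX$ be a finite slope family satisfying (Def). Let $B$ be the totally definite quaternion algebra over $F$ that is unramified at all finite places if $d$ is even, and ramified exactly at $v_0$ if $d$ is odd. When $d$ is even, all references to $v_0$ below are to be ignored. We write $\widehat B^\times$ for the finite adelic points, and $\widehat B^1$ for the subgroup of reduced norm one.

Eigenclasses on $B^\times$ and $B_E^\times$ are $D$-valued functions, and we call them eigenforms. They do not depend on $s$, so their values are locally analytic distributions. For a prime divisor $\fD$ of $\cX$, let $\Phi_M$ generate the module of eigenforms over $M$ at the generic point of $\fD$. The multiplicity of $\fD$ in $\fc_M$ is defined to be $\ord_\fD[\Phi_M,\Phi_M]$.

\subsection{Toric periods in families}

Choose a CM quadratic extension $K/F$ with the following properties. It splits at all primes dividing $\fn p$ other than $v_0$, and it ramifies at some prime not dividing $\fn p$. The algebra $K_{v_0}$ is a field, equal to $E_{v_0}$ if the latter is a field. Embed $K$ in $B$, and hence $KE$ in $B_E$. Choose an odd prime $\ell$, prime to $\fn p$, that splits completely in $KE$. Let $\fl$ be a prime of $F$ above it.

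We choose the local splittings of $B$ so that $K_v$ is the diagonal algebra if $v$ splits in $K$, and $\cO_{K,v}\subset M_2(\cO_v)$ at the other places $v\neq v_0$. If $v_0$ does not split in $E$, then $B_E$ and $KE$ both split above $v_0$, and we make $KE$ diagonal there. Changing the splittings amounts to a right translation and does not affect $\fc_M$.

For a character $\chi$ of $\A_{K,f}^\times$, write $\chi'(y)=\chi(a(y))$ at the split places. Fix a non-zero tuple $j$ of integers, indexed by the embeddings of $F$. A continuous character $\chi:K^\times\backslash\A_{K,f}^\times\to\overline\Q_p^\times$ is \emph{admissible} if
\begin{itemize}
\item its restriction to $\A_{F,f}^\times$ is $\omega^{-1}$, and it is unramified outside $\fn p\fl$;
\item $\chi'$ is trivial on $1+\fn\cO_v$ for $v\mid\fn$ with $v\ne v_0$, and $\chi_{v_0}=\xi^{-1}\circ\Nm_{K/F}$;
\item on a neighbourhood of $1$ in $F_p^\times$, the character $\chi'$ is $z^j$ or $z^{-j}$.
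\end{itemize}
If $\chi$ is admissible, so are its conjugate $\chi^c$ and its twist $\chi\eta:=\chi\cdot(\eta\circ\Nm_{K/F})$. Note that $(\chi^c)'=\omega^{-1}\chi'^{-1}$.

Let $\cG=K^\times\A_{F,f}^\times\backslash\A_{K,f}^\times$, a profinite group. Let $\cU$ be the maximal compact subgroup of the prime-to-$\fl$ part of $\A_{K,f}^\times/\A_{F,f}^\times$. The discrete group $K^\times/F^\times$ meets $\cU\times a(\Z_\ell^\times)$ in a finite group, and this finite group injects into $\Z_\ell^\times$. This has two consequences.

First, $\cG/\cU$ is the product of its finite torsion subgroup $\cG_0$ and a copy of $\Z_\ell$. Let $\Gamma\simeq\Z_\ell$ be its quotient by $\cG_0$.

Second, there is an admissible character $\chi_0$ that is at most tamely ramified at $\fl$. To see this, define it place by place on the preimage of $\cU\times a(\Z_\ell^\times)$ in $\A_{K,f}^\times$. Choose the tame character at $\fl$ so that the product is trivial on the global elements. Then extend it from a subgroup of finite index.

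Let $\Phi$ be an eigenform on $B^\times$, and let $\chi$ be admissible of conductor $\fl^k$ at $\fl$. Let $g_k=n(\ell^{-k})$, placed at $\fl$, and define
\[
P(\Phi,\chi)=\int_\cG\chi(t)\,\Phi(tg_k)\big(\delta\chi'\one_{\cO^\times}\big)\,dt .
\]
By \eqref{eq:action} the integrand is locally constant, so this is a finite average and lies in $R$. Over $E$ we use the same definition, with $KE$ and the character $\chi\circ\Nm_{KE/K}$. By Proposition \ref{prop:rank},
\[
Q_M(\chi)=\frac{P(\Phi_M,\chi)\,P(\Phi_M,\chi^c)}{[\Phi_M,\Phi_M]}
\]
does not depend on $\Phi_M\neq0$. It is thus a meromorphic function on $\cX$.

\begin{proposition}\label{prop:identity}
For each admissible $\chi$ there is a constant $C_\chi\ne0$ such that
\[
\cL\cdot Q_E(\chi)=C_\chi\,Q_F(\chi)\,Q_F(\chi\eta).
\]
\end{proposition}

\begin{proof}
It is enough to compare values at a Zariski dense set of points near $x_0$. We take algebraic points of large weight, in particular with $m_\sigma\ge|j_\sigma|$, at which the denominators do not vanish. Replacing $\chi$ by $\chi^c$ if necessary, write $\chi'=z^j\chi_p$ on $F_p^\times$ with $\chi_p$ smooth.

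The test function is then $z^{m+j}h$, where $z^{m+j}\in V_m$ and $h=\mu\chi_p\one_{\cO^\times}$. Hence $P(\Phi,\chi)$ is the toric period of $\Phi[h](z^{m+j})$ against the unitary Hecke character attached to $\chi$. Moreover, the $\chi^c$-period of a form is the $\chi^{-1}$-period of its twist by $\omega^{-1}\circ\det$.

We now use Waldspurger's formula (\cite{Wal}, \cite[Theorem 1.4]{YZZ}). It expresses the product of the two periods as a constant times $L(\frac12,\pi_K\otimes\chi)/L(1,\Ad\pi)$, times a product of local terms. The term at $v$ is $\int_{K_v^\times/F_v^\times}\langle t\phi_v,\phi_v'\rangle\chi(t)\,dt$, divided by the local factor of that ratio and by a constant. The local pairings are normalised so that their product is the Petersson pairing. After division by $[\Phi,\Phi]$, the local contributions are as follows.
\begin{itemize}
\item At finite $v\nmid\fn p\fl$, the normalised term is a non-zero constant, also when $v$ ramifies in $K$ \cite[\S3]{CST}.
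\item At a finite place where the algebra ramifies, the integral is a volume.
\item At a split place the integral is, up to a fixed sign, the product of $\int W\chi'\,d^\times y$ and $\int W'(\chi^c)'\,d^\times y$, with the smooth parts of the characters at $p$. This is a non-zero constant at $v\mid\fn$. At $p$ it is given by Lemma \ref{lem:local}(1).
\item At $\fl$ we get a number $\alpha_\fl$ that depends only on $\pi_\fl$ and $\chi_\fl$. At each real place we get a number that depends only on $(m_\sigma,j_\sigma)$. Let $\alpha_\infty$ be the product of the latter.
\end{itemize}
With Lemma \ref{lem:local}(3), this gives
\[
Q_F(\chi)(x)\doteq\alpha_\infty\alpha_\fl\,
\frac{L^{\fn p\fl}(\frac12,\pi_K\otimes\chi)}{L^{\fn p\fl}(1,\Ad\pi)}\cdot
\frac{\gamma(\frac12,\mu^{-1}\chi_p^{-1})\,\gamma(\frac12,\omega\mu^{-1}\chi_p)}{\delta_x(p)\,\mu(-1)\,\gamma(0,\omega\mu^{-2})}.
\]
The real places and $\fl$ split in $E$. So $Q_F(\chi\eta)$ has the same factor $\alpha_\infty\alpha_\fl$, and the analogous formula for $Q_E(\chi)$ has its square.

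The central value over $E$ is the product of those for $\chi$ and $\chi\eta$. The adjoint value over $E$ is the product of those of $\Ad\pi$ and $\Ad\pi\otimes\eta$. The $\gamma$-factors over $E$ decompose in the same way by \eqref{eq:ind}. This produces $\mu(\Delta)^2$ in both the numerator and the denominator, and these cancel. Finally, the Euler factors at $\fl$ cancel in $\Lambda(x,\eta)/\Lambda(x,1)$. The identity now follows from Theorem \ref{thmB}(3).
\end{proof}

\subsection{Non-vanishing}

We need the following case of \cite[Corollary 2.10]{CV}.

\begin{theorem}[Cornut--Vatsal]\label{thm:CV}
Let $t_1,\dots,t_h\in\A_{K,f}^\times$ have $\fl$-components that are pairwise distinct modulo $K^\times F_\fl^\times$. Let $H\subset\widehat B^\times$ be a compact open subgroup. For all large $k$, the set of tuples $(tt_ig_k)_i$, with $t\in\A_{K,f}^\times$, is a union of fibres of
\[
\det:(B^\times\backslash\widehat B^\times/H)^h\longrightarrow(F_+^\times\backslash\A_{F,f}^\times/\det H)^h .
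\]
\end{theorem}

\begin{proposition}\label{prop:NV}
Let $\Phi$ be a non-zero eigenform on $B^\times$ over $L$, and let $(m_\sigma)$ be the derivative of its character $\delta$. Suppose that $m_\sigma+j_\sigma\notin\Z_{\ge0}$ for all $\sigma$. Let $\chi_0$ be admissible and at most tamely ramified at $\fl$. Then $P(\Phi,\chi_0\chi_1)\ne0$ for all but finitely many characters $\chi_1$ of $\Gamma$ of finite order.
\end{proposition}

\begin{proof}
Enlarge $L$ so that it contains the values of $\chi_0$ and the $\ell$-th roots of unity. Put $\delta'=\delta\chi_0'$ and $f=\delta'\one_{\cO^\times}$. Then $\varphi(g)=\Phi(g)(f)$ is a continuous function on $B^\times\backslash\widehat B^\times$.

\emph{Step 1: $\varphi$ is not zero.} For $b,c\in p\cO$ we have
\[
f|n(b)=\delta'(1+b/z)\,f,\qquad f|\mat10c1=(\delta^2/\delta')(1+cz)\,f .
\]
One of the characters $\delta'$ and $\delta^2/\delta'$ has derivative $m+j$. All its Taylor coefficients $\prod_\sigma\binom{m_\sigma+j_\sigma}{i_\sigma}$ are non-zero.

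Suppose that $\varphi=0$. Expanding in $b$ or in $c$, we find that every $\Phi(g)$ kills all the functions $z^{-i}f$, or all the functions $z^if$, with $i\geq0$. Polynomials are dense in the locally analytic functions, so $\Phi(g)$ vanishes on $\cO^\times$. Applying this to $gn(b)$ for $b\in\cO$, we see that $\Phi(g)$ vanishes on every translate of $\cO^\times$. These translates cover $\cO$, so $\Phi=0$, a contradiction.

\emph{Step 2: projection to the $\chi_0^{-1}$-eigenspace of $\cU$.} Let $\varphi'$ be a non-zero linear combination of right translates of $\varphi$ by elements that are trivial at $p$. We claim that

\smallskip
$(*)$\quad $\varphi'$ is not invariant under $\SL_2(F_v)$, for any finite $v\nmid p$ at which $B$ splits.
\smallskip

\noindent Otherwise, by strong approximation and continuity, $\varphi'$ would be invariant under $\widehat B^1$. But $\mat u00{u^{-1}}$, for $u\in\cO^\times$, acts on $\varphi'$ by $\chi_0'(u)^{-2}$. This character is non-trivial because $j\ne0$.

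Put $\varphi^\natural(g)=\int_\cU\chi_0(u)\varphi(gu)\,du$. This projection is the identity at all places except those of the following two kinds, which we treat one after another.

At $v\mid\fn$ with $v\ne v_0$, it is a combination of the translates by $a(u)$, for $u\in\cO_v^\times/(1+\fn\cO_v)$. These translates transform by distinct characters of $n(\fn^{-1}\cO_v^\perp)$, so the combination is non-zero.

At $v\ne v_0$ ramified in $K$, the projection is $\frac12(1+\chi_0(\varpi_K)\varpi_K)$, where $\varpi_K$ is a uniformiser of $K_v$. A spherical vector killed by it spans a line stable under the centre, $\GL_2(\cO_v)$ and $\varpi_K$. These generate $\GL_2(F_v)$, so $(*)$ excludes such a vector. Therefore $\varphi^\natural\neq0$.

\emph{Step 3: taking a trace.} Let $\ell^r$ be the number of roots of unity of $\ell$-power order in $L$. Let $\chi_1$ have large order, and conductor $\fl^k$ at $\fl$. Its kernel in $\Gamma$ is the image of $a(1+\ell^k\Z_\ell)$. We have
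\begin{equation}\label{eq:comm}
a(u)\,g_k=g_k\,n\big((u-1)\ell^{-k}\big)\,a(u)\qquad(u\in\Z_\ell^\times).
\end{equation}
Hence $t\mapsto\chi_0(t)\varphi^\natural(tg_k)$ is an $L$-valued function on the finite group $\cG/\cU a(1+\ell^k\Z_\ell)$. Its average against $\chi_1$ is $P(\Phi,\chi_0\chi_1)$.

Suppose that this average vanishes. Multiply it by $\chi_1(t)^{-1}$ and take the trace from $L(\chi_1)$ to $L$. A root of unity of $\ell$-power order outside $L$ has trace zero. The elements at which $\chi_1$ takes values in $L$ are the products of an element of $\cG_0$ and some $a(1+\ell^{k-r}b)$, with $b\in\Z/\ell^r$. Let $t_1=1,t_2,\dots,t_h$ represent $\cG_0$. Using \eqref{eq:comm}, we obtain
\begin{equation}\label{eq:rel}
\sum_{i=1}^h\chi_0(t_i)\,\varphi^\flat(tt_ig_k)=0\qquad\text{for all }t\in\A_{K,f}^\times .
\end{equation}
Here
\[
\varphi^\flat(g)=\sum_{b\in\Z/\ell^r}\psi_1(b)\,\varphi^\natural\big(g\,n(b\ell^{-r})\big),
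\]
and $\psi_1(b)=\chi_1(a(1+\ell^{k-r}b))$ is a faithful character of $\Z/\ell^r$. If the proposition fails, then \eqref{eq:rel} holds for infinitely many $k$ with the same $\psi_1$.

\emph{Step 4: equidistribution.} The $t_i$ satisfy the hypothesis of Theorem \ref{thm:CV}. Indeed, suppose that an element of $\cG_0$ has a representative $t$ that is trivial at $\fl$. Modulo $\A_{F,f}^\times$, some power of $t$ lies in $\beta\cU$ with $\beta\in K^\times$. The component at $\fl$ shows that $\beta\in F^\times$. So a power of $t$ lies in $\cU$, and hence $t\in\cU$.

Let $g\in\widehat B^\times$ and $g'\in g\widehat B^1$. We show that $\varphi^\flat(g)=\varphi^\flat(g')$. At a prime $v\nmid\fn p$ ramified in $K$, the function $\varphi^\flat$ is fixed by an Iwahori subgroup, whose determinants fill $\cO_v^\times$. Translating $g$ and $g'$ by an element of this subgroup, we may assume that $\det g\in F_+^\times\Nm_{K/F}(t)$ for some $t\in\A_{K,f}^\times$.

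Given $\epsilon>0$, uniform continuity provides $H$ such that right translation by $H$ changes $\varphi^\flat$ by at most $\epsilon$. For large $k$, Theorem \ref{thm:CV} shows that the two tuples
\[
(g,tt_2g_k,\dots,tt_hg_k)\qquad\text{and}\qquad(g',tt_2g_k,\dots,tt_hg_k)
\]
both occur in \eqref{eq:rel}, modulo $B^\times$ and $H$. The values of $\chi_0$ are units. Subtracting the two relations therefore gives $|\varphi^\flat(g)-\varphi^\flat(g')|_p\le\epsilon$.

Thus $\varphi^\flat$ is invariant under $\widehat B^1$. But $n(\ell^{-r})$ acts on it by $\psi_1(-1)\neq1$, so $\varphi^\flat=0$. Conjugating by $a(\Z_\ell^\times)$ gives the same conclusion for every faithful character of $\Z/\ell^r$. By Fourier inversion, $\varphi^\natural$ is then fixed by $n(\ell^{-1})$. It is also fixed by $\SL_2(\Z_\ell)$, and hence by $\SL_2(\Q_\ell)$. This contradicts $(*)$.
\end{proof}

\subsection{The divisor of $\cL$}

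\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\fD$ be a prime divisor, and let $\Phi_F$ and $\Phi_E$ be generators at its generic point. The eigenforms form a saturated submodule of a finite projective $R$-module. Hence $\Phi_F$ has non-zero specialisation at some point $x\in\fD$.

Choose all $j_\sigma$ so negative that Proposition \ref{prop:NV} applies at $x$. Apply it to $\chi_0$, $\chi_0^c$, $\chi_0\eta$ and $\chi_0^c\eta$, noting that $\chi_1^c=\chi_1^{-1}$. We obtain a single $\chi=\chi_0\chi_1$ for which the four periods of $\Phi_F$ against $\chi$, $\chi^c$, $\chi\eta$ and $\chi^c\eta$ are all non-zero at $x$. They are then units at the generic point of $\fD$. Proposition \ref{prop:identity} gives
\[
\ord_\fD\cL+\ord_\fD\big(P(\Phi_E,\chi)P(\Phi_E,\chi^c)\big)=\ord_\fD[\Phi_E,\Phi_E]-2\ord_\fD[\Phi_F,\Phi_F].
\]
The second term on the left is non-negative. This proves the inequality.

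Now let $x$ have small slope, and suppose that its generalised eigenspace on $B_E^\times$ has dimension at most one. By Proposition \ref{prop:rank}(2), this space is spanned by the specialisation $\Phi\neq0$ of an eigenform over $R$. It suffices to show that $[\Phi,\Phi]\ne0$. For then $\fc_E$ does not pass through $x$, and by the inequality neither does the divisor of zeros of $\cL$.

Suppose that $[\Phi,\Phi]=0$. By the self-adjointness in \S\ref{sec:pairing}, $\Phi$ is also orthogonal to the Hecke-stable complement of its generalised eigenspace. So it is orthogonal to all of $H^0(Y,D)$. Pair it with a form supported on one double coset, whose value is a Dirac distribution. This gives
\[
\Phi(g)\big(\delta_E(1+pzz')^2\big)=0\qquad\text{for all $g$ and all $z'\in\cO_{E,p}$}.
\]
Since $x$ has small slope, there is an integer $N>v_p(\delta_E(p))$ with $N\le1+2m_\sigma$ whenever $2m_\sigma\in\Z_{\ge0}$. The coefficients $\prod_\sigma\binom{2m_\sigma}{i_\sigma}$ of total degree less than $N$ are non-zero. Expanding in $z'$, we find that every $\Phi(g)$ kills the polynomials of degree less than $N$. By Lemma \ref{lem:contr}, $\Phi=U_p^k\Phi$ tends to $0$ as $k\to\infty$. This is a contradiction.
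\end{proof}

\begin{remark}\label{rem:converse}
Hida's linear form argument \cite{Hi99} gives a lower bound under further hypotheses. Let $H^\pm$ be the torsion-free quotient of the summand of $H_c^{2d}(Y_E,D)$ cut out by the base change and the sign, over the completed local ring at $\fD$. Let $\mathfrak q,\bar{\mathfrak q}$ be conjugate primes of $E$ not dividing $\fn p$. The equivariance \eqref{eq:Pequiv} holds for $\sZ_\delta$ away from $p$, and it shows that $\sZ_\delta$ kills $(T_{\mathfrak q}-T_{\bar{\mathfrak q}})H^\pm$.

Assume that $[\ ,\ ]$ is perfect on $H^+\times H^-$, and that the common kernel of these operators in each of $H^\pm$ has rank one. Let $\Phi^\pm$ generate these kernels. On $H^\pm$, the functional $\sZ_\delta$ is then an integral multiple of the pairing with $\Phi^\mp$. So \eqref{eq:defL} gives $\ord_\fD\cL\ge\ord_\fD[\Phi^+,\Phi^-]$.

If moreover $\ord_\fD[\Phi^+,\Phi^-]$ equals the multiplicity of $\fD$ in $\fc_E$, then Theorem \ref{thmC} is an equality along $\fD$. This last condition compares Hilbert modular cohomology with forms on $B_E^\times$ at non-classical points. We have not established it.
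\end{remark}

\end{document}
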